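# Mikhalkin's theorem on half-dimensional amoebas, without degree theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin bounded the fibres of the amoeba and coamoeba maps of an $n$-dimensional variety in $(\mathbb C^\times)^{2n}$, and the volume of its amoeba. We give a one-page proof of the whole theorem, including singular and reducible varieties. Earlier proofs obtain the factor $\frac12$ in the volume bound from a separate topological argument. We obtain it from the same count that bounds the fibres: an involution of a $d$-element set has at most $d$ fixed points, and their number has the parity of $d$.

## 1. The theorem

Let $n\ge1$ and $T=(\mathbb C^\times)^{2n}$. All operations on $T$ are coordinatewise. Consider the maps

$$
\operatorname{Log}:T\to\mathbb R^{2n},\ \ z\mapsto\log|z|,
\qquad
\operatorname{Arg}_\pi:T\to(\mathbb R/\pi\mathbb Z)^{2n},\ \ z\mapsto\arg z \bmod \pi .
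$$

Let $V\subset T$ be an algebraic variety of dimension $n$. Its *amoeba* is $\mathcal A=\operatorname{Log}(V)$. Put $\operatorname{conj}(z)=\bar z$ and $\operatorname{conj}'(z)=1/\bar z$. For generic $\varepsilon\in T$, define

$$
\alpha=\#\bigl(V\cap\varepsilon\operatorname{conj}(V)\bigr),
\qquad
\beta=\#\bigl(V\cap\varepsilon\operatorname{conj}'(V)\bigr).
$$

Here *generic* means outside the zero set of some nonzero polynomial.

These numbers are well defined for the usual reason. The set $A\cap\varepsilon B$ is in bijection with the fibre over $\varepsilon$ of the morphism $A\times B\to T$, $(a,b)\mapsto a/b$. A morphism to $T$ from a complex variety of dimension at most $\dim T$ has fibres of constant finite cardinality over a nonempty Zariski open set. (Apply [H, Proposition 7.16] to each dominant component. The other components, and the intersections of distinct components, map into a proper subvariety.)

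As in [M], a *regular value* of a map on $V$ is a regular value of its restriction to every stratum of a chosen stratification of $V$ into smooth manifolds.

**Theorem** (Mikhalkin [M, Theorem 1]). *Every regular value of $\operatorname{Log}|_V$ has at most $\beta$ preimages. Every regular value of $\operatorname{Arg}_\pi|_V$ has at most $\alpha$ preimages. Moreover,*

$$
\operatorname{Vol}(\mathcal A)\le\frac{\pi^{2n}}2\,\alpha .
$$

For non-reduced $V$, the definitions in [M] weight the intersection points by multiplicities. This can only increase $\alpha$ and $\beta$, so the statement above covers that case too.

## 2. Earlier proofs, and what is new

For plane curves, the volume bound in terms of the Newton polygon is due to Passare and Rullgård [PR], who used Monge–Ampère measures. Madani and Nisse [MN1] proved finiteness of the volume in higher dimension. The simplest proof of the full theorem that I know of is Mikhalkin's. It has three parts.

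1. Each fibre is the fixed set of an involution on one of the intersections above. This gives the fibre bounds.
2. The two maps have the same Jacobian on $V$ ([M, Lemma 4]; see also [MN2, Proposition 3.1]). This gives the volume bound without the factor $\frac12$.
3. The map $\operatorname{Log}|_V$ is proper, so it has a topological degree, and this degree is zero. Splitting $V$ into the parts where $\operatorname{Log}$ preserves and reverses orientation gives the factor $\frac12$.

Nisse has recently reproved and refined these results for smooth complete intersections. Part 3 remains topological there. It is a cobordism argument in [N2], and a mod 2 degree argument in [N1].

**The new point is that part 3 can be dropped.** The involution of part 1 already shows that almost all fibres of $\operatorname{Log}|_V$ have the same parity. By part 2, their cardinality is an integrable function on $\mathbb R^{2n}$, so that parity is even. We also count intersection points only for generic $\varepsilon$, where the count is the definition of $\alpha$ or $\beta$.

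The involutions and the comparison with the coamoeba are taken from [M]. Step 3 below is a coordinate-free form of the known Jacobian computation (compare [N1, §2]). The pairing of non-fixed points is used for the *coamoeba* map in [M, Remark 2.1] and in [N2, Theorem C], where it leads to lower bounds. Mikhalkin's remark also deduces that $\beta$ is even from part 3, and mentions that this can be seen by symmetry. To my knowledge, the pairing has not previously been used to replace part 3.

Besides the inverse function theorem, we use two standard facts of analysis.

* A nonzero real-analytic function on $\mathbb R^m$ vanishes only on a null set.
* **The area formula** ([F, 3.2.3], applied in charts). If $f:M\to Y$ is a smooth map between Riemannian manifolds of equal dimension, then $\int_Y\#f^{-1}(y)\,dy=\int_M|\det df|$ in $[0,\infty]$.

## 3. The proof

In Steps 1 and 2, let $f:V\to Y$, $s_y$ and $d$ be given by either row of this table.

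| $f$ | $Y$ | $s_y(z)$, for $y\in Y$ | $d$ |
|---|---|---|---|
| $\operatorname{Log}$ | $\mathbb R^{2n}$ | $e^{2y}/\bar z$ | $\beta$ |
| $\operatorname{Arg}_\pi$ | $(\mathbb R/\pi\mathbb Z)^{2n}$ | $e^{2iy}\,\bar z$ | $\alpha$ |

Write $N_f(y)=\#\{z\in V: f(z)=y\}$.

**Step 1: the count.** We claim that, for almost every $y\in Y$,

$$
N_f(y)\le d\qquad\text{and}\qquad N_f(y)\equiv d\pmod 2. \tag{1}
$$

The map $s_y$ is an involution of $T$. The equation $s_y(z)=z$ reads $z\bar z=e^{2y}$ in the first row and $z/\bar z=e^{2iy}$ in the second. In both rows it says that $f(z)=y$. So $s_y$ acts on $V\cap s_y(V)$ with exactly $N_f(y)$ fixed points.

By the definition of $d$, there is a nonzero polynomial $P$ such that $V\cap s_y(V)$ has exactly $d$ points whenever $P(e^{2y})\ne0$ (first row) or $P(e^{2iy})\neq0$ (second row). As a function of $y$, this expression is a nontrivial linear combination of distinct exponentials. It is therefore real-analytic and not identically zero, so it is nonzero almost everywhere. The non-fixed points of an involution come in pairs, and (1) follows.

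**Step 2: the fibre bounds.** Let $y$ be a regular value of $f$, and take $k$ distinct points of its fibre. Choose pairwise disjoint neighbourhoods of them in $V$. By the inverse function theorem, applied on the strata through these points, the image of each neighbourhood contains a neighbourhood of $y$. Hence $N_f\ge k$ on a nonempty open set, and (1) gives $k\le d$. This proves the first two assertions.

**Step 3: equal integrals.** Let $M$ be the set of points where $V$ is smooth of dimension $n$, with the metric induced from $\mathbb C^{2n}$. The set $V\smallsetminus M$ is a finite union of manifolds of real dimension less than $2n$, so its images under both maps are null.

Locally, $\operatorname{Log}$ and $\operatorname{Arg}_\pi$ are the real and imaginary parts of the holomorphic map $\log z$. Hence

$$
d\operatorname{Log}(v)=d\operatorname{Arg}_\pi(iv)\qquad\text{for all } v\in T_zM .
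$$

Multiplication by $i$ is an isometry of $T_zM$, so the two maps have the same absolute Jacobian on $M$. The area formula and (1) give

$$
\int_{\mathbb R^{2n}}N_{\operatorname{Log}}
=\int_{(\mathbb R/\pi\mathbb Z)^{2n}}N_{\operatorname{Arg}_\pi}
\le\pi^{2n}\alpha. \tag{2}
$$

**Step 4: the factor $\frac12$.** If $\beta$ were odd, (1) would give $N_{\operatorname{Log}}\ge1$ almost everywhere on $\mathbb R^{2n}$, contradicting (2). So $\beta$ is even, and by (1) so is $N_{\operatorname{Log}}$ almost everywhere. Thus $N_{\operatorname{Log}}\ge2$ almost everywhere on $\mathcal A$, and

$$
2\operatorname{Vol}(\mathcal A)\le\int_{\mathbb R^{2n}}N_{\operatorname{Log}}\le\pi^{2n}\alpha .
\qquad\blacksquare
$$

## 4. What has been removed

**Degree theory, and its extension to singular varieties.** Part 3 of the earlier proof rests on the theorem that the signed number of preimages under a proper map is independent of the regular value. When $V$ is singular, the version for manifolds does not apply directly. One needs the fundamental class of $V$, or a proof that the image of the singular locus does not disconnect $\mathbb R^{2n}$. The proof above uses no properness, orientation, cobordism or topological degree. The singular locus enters only as a set with null image.

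**Special intersections.** In [M], the fibre bounds are deduced from the inclusion $f^{-1}(y)\subset V\cap s_y(V)$ at the given regular value $y$. But a regular value need not give a generic $\varepsilon$, and this intersection can be infinite. For example, let

$$
V=\{(z_1^2+z_2^2+1)(z_1+iz_2-1-i)=0\}\subset(\mathbb C^\times)^2 .
$$

Then $0$ is a regular value of $\operatorname{Arg}_\pi|_V$, with the single preimage $(1,1)$, while $V\cap s_0(V)$ contains the whole conic.

A direct count at such a value needs two further facts: the points of the fibre are isolated in the complex intersection, and their number is bounded by the generic intersection number. For smooth complete intersections, [N2] gets this bound from Bernstein's theorem. Step 2 needs neither fact.
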